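\documentclass[aip,jcp,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\nb}{\bar n}
\newcommand{\pf}{\noindent\emph{Proof. }}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{The Residual Method: Very Long Transition Times at Optimal Simulation Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transition times in metastable systems are often far too long to be seen in a direct simulation. We present a method that computes them from single simulated steps, for any finite Markov chain, without an order parameter or detailed balance. For relative error $\sigma$ it needs $\Lambda^2/\sigma^2$ steps, times a factor as close to one as desired, plus an overhead of order $n\kappa$ up to logarithms when the nonzero transition probabilities are bounded below. Here $n$ is the number of states, and $\Lambda$ and $\kappa$ are sensitivities of the given chain. We prove that the leading term is optimal for every chain and that the overhead cannot be reduced in general. For population models of size $N$ in $d$ dimensions with gradient-like drift, we show that $\Lambda$ and $\kappa$ are $O(N\ln N)$, although $n\sim N^d$. The cost is then $N^{d+1}+N^2/\sigma^2$ up to logarithms. If the rates are smooth, $(N/\sigma)^{2+o(1)}$ steps suffice in every dimension. We apply the results to a lattice Maier--Stein model and to two epidemic models.
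\end{abstract}

\maketitle

\section{Introduction}

Many stochastic systems stay near a few metastable states and pass between them only rarely. Examples are the die-out of an infection, the overflow of a queue, and an activated chemical reaction. One usually wants the mean transition time, $T$, and it is usually beyond the reach of direct simulation.

A standard test case is the SIS epidemic in a population of size $N$. The number of infected, $I$, changes with rates
\begin{equation}
\label{eq:sis}
W(I\to I+1)=\beta I(N-I)/N,\qquad W(I\to I-1)=\zeta I .
\end{equation}
For $R_0=\beta/\zeta>1$ the time to reach $I=0$ grows exponentially with $N$\cite{Doering}. Adams, Sander and Ziff\cite{ASZ} introduced the barrier method for such problems. On this model they measured a cost of about $N^{2.1}$ at fixed accuracy, against $N^{3.3}$ for forward flux sampling (FFS). Their work leaves three questions. Can such a cost be guaranteed? Can it be beaten? What becomes of the exponent when there are $d$ species, and hence about $N^d$ states?

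We answer these questions with a technique that we call the \emph{residual method}. A short pilot run gives a crude model of the dynamics. The model is then corrected in a few rounds of fresh simulation, each placed where the current solution says that it matters. Two sensitivities of the chain, $\Lambda$ and $\kappa$, fix the cost. For any small $\gamma>0$, relative error $\sigma$ is reached in
\begin{equation}
\label{eq:main}
(1+C\gamma)\,\frac{\Lambda^2}{\sigma^2}+C\gamma^{-3}\,\kappa\,\nb\,\ln^3\frac{\nb}{\gamma\sigma}
\end{equation}
simulated steps, where $\nb$ is a weighted count of the states and $C$ is universal. Neither $T$ nor any mixing time appears. We prove that the first term is optimal for every chain, constant included, and that the second is optimal in the worst case up to logarithms.

We then bound the sensitivities of population models. General perturbation theory gives only $\kappa=O(N^d)$. We prove $\kappa=O(N\ln N)$ in every dimension, allowing for metastable intermediates and competing exit paths. The cost is therefore $N^{d+1}+N^2/\sigma^2$ up to logarithms, and smoothness of the rates lowers it to $(N/\sigma)^{2+o(1)}$. The best published bound that we know for a general simulation method\cite{CW} gives $N^{3d}/\sigma^2$, and only as $\sigma\to0$. All results below are analytical; we report no simulations.

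\section{Background}

\subsection{Splitting and the barrier method}

FFS\cite{FFS} and milestoning\cite{Miles} cut a transition into short pieces between surfaces of an order parameter. The barrier method\cite{ASZ} also stores past excursions and reuses the nearest one whenever a path slides back. This avoids backtracking, but the error of the reuse has not been bounded. Splitting can be shown to have subexponential cost when the surfaces come from a suitable subsolution of a Hamilton--Jacobi equation\cite{DD}, which must be supplied.

\subsection{Weighted ensemble}

For weighted ensemble sampling the smallest possible variance is known\cite{WAS,WE}. In our notation it is $\Lambda^2$ per step, so this constant is not new. It was shown to be optimal among weighted ensemble schemes. It is attained in the limit of long runs and many walkers, given the mean passage time from every state. Ref.~\onlinecite{WE} suggests estimating this function by a pilot run, and gives no bound on the size of that run. The bound is the second term of Eq.~(\ref{eq:main}).

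\subsection{Markov state models}

One can also estimate the transition matrix and solve for $T$. Singhal and Pande\cite{SP} proposed directing new samples to the states that contribute most to the variance. Cheng and Weare\cite{CW} proved a central limit theorem for the estimate and bounded its relative asymptotic variance by $O(n^3)$; see Ref.~\onlinecite{WD} for a recent review. Their variance formula, optimized over the sampling distribution, again gives $\Lambda^2$. Finite-sample bounds that are optimal for each chain are known for discounted problems\cite{Kham}, but they need a sample size that grows with the time horizon, which for us is exponentially long.

Relative errors $\eta$ in the transition probabilities change stationary probabilities by at most $O(n\eta)$. This is due to O'Cinneide\cite{OC}, and Thiede, Van Koten and Weare\cite{TVW} found the sharp bound for each entry. Our Lemma~\ref{lem:exc} is a form of their estimate. Our iteration is Halton's sequential Monte Carlo\cite{Halton} with Neyman's allocation of samples\cite{Neyman}. What we add is the finite-sample analysis, the lower bounds, and the bound on $\kappa$ for population models.

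\section{Residual method}

\subsection{Two sensitivities}

The process moves on a set $\X$ of $n$ states until it is absorbed in a target $B$. It starts at $a$. Every state can be reached from $a$, and $B$ can be reached from every state. We call $e=(x,x')$ an edge if $P_e=P(x,x')>0$; here $x'$ may be $B$. A step from $x$ takes a known time $r(x)\ge0$. Matrices are indexed by $\X$, and functions vanish on $B$ unless we say otherwise. Put
\begin{equation}
G=(I-P)^{-1},\qquad \mu(x)=G(a,x),\qquad u=Gr,\qquad T=u(a)=\sum_x\mu(x)r(x)>0 .
\end{equation}
Thus $\mu(x)$ is the mean number of visits to $x$, and $u(x)$ is the mean remaining time. Processes in continuous time are included by uniformization, which makes $r$ constant. Exit probabilities are included by sending one exit through an extra state and letting $r$ be the indicator of that state.

The matrix $P$ is unknown. One unit of cost buys one simulated step from any state seen so far. At each such state we are given a lower bound $p_x>0$ for its nonzero transition probabilities. Put $p=\min_xp_x$ and $\nb=\sum_x1/p_x$. There are at most $\nb$ edges. An estimate $\hat T$ has \emph{accuracy} $\sigma$ if
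\begin{equation}
\E\min\{(\hat T/T-1)^2,1\}\le\sigma^2 .
\end{equation}
In this section $C$ and $c$ are positive universal constants, and $\gamma$ is any positive number below a small universal constant.

Let $q_e=\mu(x)P_e$ be the flux along $e=(x,x')$, and let $\nabla_ef=f(x')-f(x)$. Since $\mu(I-P)$ is the unit mass at $a$,
\begin{equation}
\label{eq:tel}
\sum_eq_e\nabla_ef=-f(a).
\end{equation}
Let $s_x(f)$ be the standard deviation of $f$ after one step from $x$. We define
\begin{equation}
\|f\|=\sum_x\mu(x)s_x(f),\qquad \Phi(f)=\sum_eq_e|\nabla_ef|,\qquad
\Lambda=\frac{\|u\|}{T},\qquad \kappa=\max_y\frac{\Phi(G(\cdot,y))}{\mu(y)} .
\end{equation}
Note that $\Phi(f)$ is the mean total variation of $f$ along a trajectory. The triangle inequality gives $\Phi(u)\le\kappa T$. We also have $s_x(f)\le p_x^{-1/2}\sum_{e\text{ from }x}P_e|\nabla_ef|$, and one step changes $u$ by $-r(x)$ on average. Hence
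\begin{equation}
\label{eq:LK}
\Phi(u)/T-1\le\Lambda\le\kappa/\sqrt p .
\end{equation}

\begin{lemma}
\label{lem:exc}
Start the chain $X_t$ at $x$, and let $\tau\ge1$ be the first time that it returns to $x$ or reaches $B$. For any stopping time $1\le\varsigma\le\tau$,
\[
\mu(x)\,\E|u(X_\varsigma)-u(x)|\le2T .
\]
\end{lemma}

\pf Let $t_1$ and $t_2$ be the means of $\sum_{t<\varsigma}r(X_t)$ and $\sum_{\varsigma\le t<\tau}r(X_t)$. Then $u(x)=G(x,x)(t_1+t_2)$, so
$\mu(x)(t_1+t_2)=\Pr_a(\text{hit }x)\,u(x)\le T$.
Put $Z=u(X_\varsigma)-u(x)$. The strong Markov property gives $\E Z=-t_1$. It also gives $\E Z^+\le t_2$, because $u(X_\tau)\le u(x)$. Thus $\E|Z|\le t_1+2t_2$. \eop

Define $g(e,y)=q_e\nabla_eG(\cdot,y)/\mu(y)$ and $k(x,y)=\sum_{e\text{ from }x}|g(e,y)|$. Lemma~\ref{lem:exc}, with $\varsigma=1$ and $r$ the indicator of $y$, gives the first of the bounds
\begin{equation}
\label{eq:k}
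k(x,y)\le2,\qquad \sum_xk(x,y)\le\kappa,\qquad 1\le\kappa\le2n,\qquad \Lambda\le2\sum_xp_x^{-1/2}.
\end{equation}
The others follow from the definitions, Eq.~(\ref{eq:tel}), and the same lemma.

Now let $P+\Delta$ be another chain, with $|\Delta_e|\le\eta P_e$, $\eta<1$, and no new edges. Put $H=\Delta G$. The new Green function is $G(I-H)^{-1}$. Since each row of $\Delta$ sums to zero when $B$ is included,
\begin{equation}
\label{eq:K}
K(x,y):=\frac{\mu(x)H(x,y)}{\mu(y)}=\sum_{e\text{ from }x}\frac{\Delta_e}{P_e}\,g(e,y),\qquad |K(x,y)|\le\eta\,k(x,y).
\end{equation}
If $\eta\kappa<1$, the new mean numbers of visits $\mu'$ therefore satisfy
\begin{equation}
\label{eq:pert}
\left|\frac{\mu'(y)}{\mu(y)}-1\right|=\Big|\sum_{i\ge1}\sum_xK^i(x,y)\Big|\le\frac{\eta\kappa}{1-\eta\kappa}.
\end{equation}
Conversely, fix the maximizing $y$ and put $f=G(\cdot,y)$. Let $\epsilon_e$ be the sign of $f(x')-Pf(x)$, and let $\bar\epsilon_x$ be its mean over one step. The choice $\Delta_e=\eta P_e(\epsilon_e-\bar\epsilon_x)/2$ changes $\ln\mu(y)$ by at least $\eta(\kappa-1)/2$, to first order in $\eta$. So $\kappa$ is, within a constant factor, the condition number of $\mu$ for relative errors.

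\subsection{Algorithm}

The method has a pilot size $R$, a number of rounds $L$, and a budget $M$.

In the pilot we draw $\lceil R/p_x\rceil$ steps from $x=a$, and do the same at each new state that appears. The observed frequencies form a matrix $P_0$. From it we compute $G_0=(I-P_0)^{-1}$, $\mu_0=G_0(a,\cdot)$, and the standard deviations $s^0_x$.

We start from $v_0=0$. Round $j=1,\dots,L$ has the budget $M_j=R\nb/L+\gamma^{L-j}M$. We divide it among the states in proportion to $\mu_0(x)s_x^0(v_{j-1})$, round up, and give each state at least one step. The frequencies of these fresh steps form a matrix $P_j$, and we set
\begin{equation}
\label{eq:iter}
v_j=v_{j-1}+G_0\,(r+P_jv_{j-1}-v_{j-1}).
\end{equation}
The bracket is an unbiased estimate of the residual of the equation $u=r+Pu$. The answer is $\hat T=v_L(a)$. If $G_0$ does not exist, or a round meets a state that the pilot missed, we return $0$.

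\subsection{Accuracy and efficiency}

\begin{theorem}
\label{th:up}
Let $0<\varepsilon\le1/2$, $L\ge C\ln(\nb/\varepsilon)$ and $R\ge C\gamma^{-3}\kappa L^3$. For every $M>0$ the residual method uses at most $M/(1-\gamma)+4R\nb$ steps, and
\[
\E\min\{(\hat T/T-1)^2,1\}\le(1+C\gamma)\Lambda^2/M+\varepsilon .
\]
\end{theorem}

Taking $\varepsilon=\gamma\sigma^2$ gives Eq.~(\ref{eq:main}). The pilot is the delicate part. Its relative errors are about $\kappa^{-1/2}$, far too large for Eq.~(\ref{eq:pert}). It succeeds because errors at different states are independent and cancel. From here on $\Delta=P_0-P$ and $\eta=\max_e|\Delta_e|/P_e$. For the analysis we imagine that the pilot steps have been drawn in advance at every state.

\begin{lemma}
\label{lem:pilot}
With probability at least $1-\varepsilon/2$ we have $\eta\le\gamma$ and, for all $y$ and $i\ge0$,
\begin{equation}
\label{eq:pilot}
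\Big|\sum_xK^i(x,y)\Big|\le\gamma^i,\qquad \sum_e(gK^i)(e,y)^2\le2\kappa\gamma^{2i}.
\end{equation}
\end{lemma}

\pf The count on each edge is binomial with mean at least $R\ge L$. By Bernstein's inequality, $(\E|\Delta_e/P_e|^{3L})^{1/3L}\le C\sqrt{L/R}$. There are at most $\nb\le e^L$ edges. Hence $\E\,\eta^D\le\bar\eta^D$ for all $D\le3L$, where $\bar\eta=C\sqrt{L/R}$.

Fix $y$ and $1\le i\le L$. Choose an integer $l$ with $L\le D:=2li\le3L$. The power $(\sum_xK^i(x,y))^{2l}$ is a sum over $2l$ sequences $x_1,\dots,x_i,x_{i+1}=y$. Each term is a product of $D$ entries $K(x_j,x_{j+1})$. Group these entries according to their row, $x_j$. The rows of $K$ are independent and have mean zero, so a term has mean zero unless every group has at least two members. There are then $b\le D/2$ groups, and at most $D^D$ ways to form them.

By Eq.~(\ref{eq:K}), the mean of a term is at most $\bar\eta^D\prod k(x_j,x_{j+1})$ in absolute value. In each group keep one factor $k$ whose position $j$ is largest, and bound the others by $2$. The kept factor links its group either to $y$ or to a group with a larger maximal position. The links therefore form a tree with root $y$. Sum over the states of the groups, leaves first. By Eq.~(\ref{eq:k}) each sum gives at most $\kappa$. Thus
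\[
\E\Big(\sum_xK^i(x,y)\Big)^{2l}\le(2D\bar\eta\sqrt\kappa)^D\le(\gamma/4)^D .
\]
The expansion of $(\sum_e(gK^i)(e,y)^2)^l$ is the same, except for a factor $\sum_eg(e,x_1)g(e,x_1')$ attached to each pair of sequences. This factor is at most $2\kappa$ in absolute value, so the mean is at most $(2\kappa)^l(\gamma/4)^D$.

Markov's inequality now gives $\eta\le\gamma$, and Eq.~(\ref{eq:pilot}) with $\gamma/2$ in place of $\gamma$ for all $y$ and $1\le i\le L$. The failure probability is at most $(2nL+1)2^{-L}\le\varepsilon/2$. The case $i=0$ follows from Eq.~(\ref{eq:k}).

For higher powers we use Eq.~(\ref{eq:K}) and the Cauchy--Schwarz inequality:
\[
\sum_x|K^{L+1}(x,y)|\le\gamma\sum_e|(gK^L)(e,y)|\le\gamma\sqrt{2\kappa\nb}\,(\gamma/2)^L\le\gamma^{L+1}.
\]
So each column of $K^{i+L+1}$ is a combination of columns of $K^i$ whose coefficients have absolute sum at most $\gamma^{L+1}$. This extends Eq.~(\ref{eq:pilot}) to all $i$. It also shows that $K$ has spectral radius at most $\gamma$. \eop

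\noindent\emph{Proof of Theorem~\ref{th:up}.} The pilot takes at most $R\nb+n$ steps, and round $j$ takes at most $M_j+n$. This gives the cost. We now condition on a pilot for which Lemma~\ref{lem:pilot} holds. Such a pilot has found every state and every edge. It also satisfies $|\mu_0/\mu-1|\le\gamma/(1-\gamma)$, by the series in Eq.~(\ref{eq:pert}).

Put $[f]^2=\sum_e(q_e\nabla_ef)^2$. Since $\mu(x)^2s_x(f)^2\le p_x^{-1}\sum_{e\text{ from }x}(q_e\nabla_ef)^2$, the Cauchy--Schwarz inequality gives $\|f\|\le\sqrt{\nb}\,[f]$. Next put $U_{i,l}=GH^i(I-H)^{-l}$. Expanding in powers of $H$ and using Eq.~(\ref{eq:pilot}), we find
\begin{equation}
\label{eq:U}
|U_{i,l}(a,y)|\le\frac{\gamma^i\mu(y)}{(1-\gamma)^l},\qquad [U_{i,l}(\cdot,y)]\le\sqrt{2\kappa}\,\frac{\gamma^i\mu(y)}{(1-\gamma)^l}.
\end{equation}

Let $\xi_j=(P_j-P)v_{j-1}$ be the noise in round $j$. Equation~(\ref{eq:iter}) reads
$v_j-u=-G_0\Delta(v_{j-1}-u)+G_0\xi_j$.
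Since $G_0=G(I-H)^{-1}$ and $v_0-u=-Gr$, its solution is
\begin{equation}
\label{eq:err}
v_j-u=-(-1)^jU_{j,j}\,r+\sum_{l=1}^j(-1)^{j-l}\,U_{j-l,\,j-l+1}\,\xi_l .
\end{equation}
Given the earlier rounds, the numbers $\xi_j(x)$ are independent and have mean zero. A variance is a minimum of mean squares, so $s_x^0(f)^2/s_x(f)^2$ lies between $1-\gamma$ and $1+\gamma$. The allocation is therefore proportional to $\mu(x)s_x(v_{j-1})$, up to a factor $1+O(\gamma)$, and
\[
\sum_x\mu(x)^2\,\E\,\xi_j(x)^2\le(1+C\gamma)\,\E\|v_{j-1}\|^2/M_j .
\]
Define $Q_0=T^2$ and $Q_j=2\gamma^2Q_{j-1}+(1+C\gamma)\E\|v_{j-1}\|^2/M_j$. The terms of Eq.~(\ref{eq:err}) are orthogonal in mean square, so Eq.~(\ref{eq:U}) gives
\[
\E\,(v_j(a)-T)^2\le Q_j,\qquad \E\,[v_j-u]^2\le2\kappa Q_j .
\]
From $\|v_j\|\le\Lambda T+\sqrt{\nb}\,[v_j-u]$ we then get
\[
\E\|v_j\|^2\le(1+\gamma)\Lambda^2T^2+2(1+1/\gamma)\kappa\nb\,Q_j .
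\]
We insert this in the definition of $Q_j$. Because $M_j\ge C\gamma^{-3}\kappa\nb$ and $M_j\ge\gamma^{L-j}M$,
\[
Q_j\le3\gamma^2Q_{j-1}+(1+C\gamma)\,\gamma^{j-L}\Lambda^2T^2/M .
\]
Hence $Q_L/T^2\le(3\gamma^2)^L+(1+C\gamma)\Lambda^2/M$, and $(3\gamma^2)^L\le\varepsilon/2$. A failed pilot adds at most $\varepsilon/2$. \eop

\subsection{Lower bounds}

The next theorem covers every method that learns the dynamics by simulating it, however it chooses its starting points.

\begin{theorem}
\label{th:low}
(a) Let $P$ be any chain. Suppose that a method uses at most $M$ steps and has accuracy $\sigma$ on all chains with $|\Delta_e|\le\gamma P_e/\kappa$. Then
\[
M\ge(1-C\gamma)\Lambda^2/\sigma^2-C\kappa^2/(\gamma^2p).
\]
(b) Let $h\ge1$ and $\ell\ge4\ln2^{h+3}$ be integers. There is a family of chains with $n=2^h(\ell+1)-1$, $p=1/4$ and $\kappa\le C\ell$ on which accuracy $0.1$ requires $c\,n\ell/\ln^2n$ steps.
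\end{theorem}

\pf (a) For $e=(x,x')$ put $\phi_e=(u(x')-Pu(x))/s_x(u)$, or $0$ if $s_x(u)=0$. Over one step, $\phi$ has mean zero and variance at most one, and $|\phi_e|\le p^{-1/2}$. Consider the chains $P_e(1+\theta\phi_e)$ with $|\theta|\le\theta_0=\gamma\sqrt p/\kappa$. Write $H=\theta H_1$. Then $H_1r$ is the vector $s$ with entries $s_x(u)$, and the transition time is
\[
T_\theta=T+\sum_{j\ge1}\theta^j\mu H_1^{j-1}s .
\]
Here $\mu s=\Lambda T$, and $|\mu H_1^{j-1}s|\le(\kappa/\sqrt p)^{j-1}\Lambda T$ by Eq.~(\ref{eq:K}). So $dT_\theta/d\theta=(1+O(\gamma))\Lambda T$. By Eq.~(\ref{eq:LK}), $T_\theta=(1+O(\gamma))T$.

A step from any state has Fisher information at most $1/(1-\gamma)$. Information adds over steps, also under adaptive choices. The van Trees inequality\cite{GL} states that, for a smooth prior vanishing at $\pm\theta_0$, the average squared error is at least $(\E\,dT_\theta/d\theta)^2$ divided by the sum of the average information of the data and the information of the prior. The prior proportional to $\cos^2(\pi\theta/2\theta_0)$ has information $\pi^2/\theta_0^2$. We apply the inequality to $\hat T$ clipped to the range of $T_\theta$. Its squared relative error is at most $\min\{(\hat T/T_\theta-1)^2,1\}$. This gives $\sigma^2(M+\pi^2/\theta_0^2)\ge(1-C\gamma)\Lambda^2$.

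(b) Take $r=1$. From $a$ the chain descends a binary tree of depth $h$ by fair choices. Each leaf is the first site of a channel of $\ell$ sites. In a channel the chain either advances, with probability $1/2$, or returns to $a$. The channels end in $B$. The family consists of this chain and of the $2^h$ chains in which one channel has advance probability $(1+\theta)/2$, where $\theta=(2/\ell)\ln2^{h+3}\le1/2$.

In each chain, $\mu(y)$ is the probability of reaching $y$ in one attempt, divided by the probability that an attempt succeeds. Both are polynomials in the $P_e$ with positive coefficients and degree at most $h+\ell\le2\ell$. The remark after Eq.~(\ref{eq:pert}) then gives $\kappa\le1+8\ell$.

Modifying a channel multiplies the success probability by at least $2^{-h}(1+\theta)^\ell\ge8$. The mean length of an attempt stays between $h+1$ and $h+4$. So $T$ is at least halved. A method with accuracy $0.1$ has relative error below $1/3$ with probability at least $0.91$. It thus tells the unmodified chain from each modified one, and the relative entropy between the two laws of its data must exceed $1$. In the unmodified chain some channel receives at most $2^{-h}M$ steps on average. Each contributes relative entropy at most $\theta^2$. Hence $M\ge2^h/\theta^2\ge c\,n\ell/\ln^2n$. \eop

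\subsection{The simple SIS model}

Uniformize Eq.~(\ref{eq:sis}) at a rate proportional to $N$, large enough that the chain stays put with probability at least $1/2$. For fixed $\beta$ and $\zeta$ we may take $p_I$ proportional to $\min(I,N-I+1)/N$. Then $\nb=O(N\ln N)$, and Eq.~(\ref{eq:k}) gives $\kappa,\Lambda=O(N)$. The cost is $O(N^2/\sigma^2+N^2\ln^4(N/\sigma))$.

The exponent $2$ cannot be lowered, even if $R_0$ is the only unknown. The extinction time from $I_0$ is
\[
T=\sum_{i=1}^{I_0}\sum_{j=i}^N\frac1{\zeta j}\prod_{l=i}^{j-1}R_0(1-l/N).
\]
This is a polynomial in $R_0$ with positive coefficients, so $\ln T$ is convex in $\ln R_0$. It is $O(\ln N)$ at $R_0=1$ and at least $cN$ at $R_0=2$, so its slope at $R_0=2$ is at least $cN$. For $\sigma\le0.1$, raising $R_0$ from $2$ by a factor $1+C\sigma/N$ multiplies $T$ by at least $e^{7\sigma}$. A method with accuracy $\sigma$ must detect this with probability $8/9$. Each step supplies relative entropy $O(\sigma^2/N^2)$, so $cN^2/\sigma^2$ steps are needed.

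\section{Population models}

\subsection{Results}

Let $\X$ be the set of $x\in\mathbb Z^d$ with $x/N$ in a bounded open set $\Omega$. All other sites belong to $B$. The chain jumps from $x$ to $x+\nu$ with probability $\pi_\nu(x/N)$, where $\nu$ ranges over a finite set. We measure time in steps. The drift is $b=\sum_\nu\nu\pi_\nu$. From now on constants may depend on the model, but not on $N$, and $N$ is large. We assume the following.

\begin{enumerate}
\item[(i)] The $\pi_\nu$ are Lipschitz and bounded below by $p>0$ on $\bar\Omega$. Every vector of $\mathbb Z^d$ is a sum of jumps.
\item[(ii)] Any state can be reached from any other in at most $CN$ jumps within $\X$.
\item[(iii)] The zeros of $b$ in $\bar\Omega$ are interior points $z_1,\dots,z_m$, with $m\ge1$. There is a function $V$, twice continuously differentiable near $\bar\Omega$, with $b\cdot\nabla V\le-c\delta^2$ and $|\nabla V|\le C\delta$. Here $\delta$ is the distance to the nearest $z_i$.
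\end{enumerate}

We call a drift satisfying (iii) gradient-like. It may have several wells and saddles, and it need not be a gradient. The function $V$ is any Lyapunov function; the algorithm does not use it. Nothing is assumed about the most probable exit paths.

Put $\Lg=P-I$, $V_N(x)=NV(x/N)$ and $\delta_x=\delta(x/N)+N^{-1/2}$. We evaluate $V_N$ at the actual exit site when the chain leaves $\X$. The \emph{core} $\Co_i$ is the set of sites within $A_0\sqrt N$ of $Nz_i$. For a large enough constant $A_0$, Taylor's formula gives
\begin{equation}
\label{eq:lyap}
\Lg V_N(x)\le-c\delta_x^2+\frac CN\sum_i1_{\Co_i}(x),\qquad |\nabla_eV_N|\le C\delta_x\quad(e\text{ from }x).
\end{equation}

\begin{theorem}
\label{th:pop}
Under (i)--(iii), $\kappa\le CN\ln N$ and $\Lambda\le CN\ln N$. If $z_i$ is a strict local minimum of $V$, and a fraction $\varphi$ of $T$ is spent in $\Co_i$, then $\Lambda\ge c\varphi N-1$.
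\end{theorem}

By Theorem~\ref{th:up}, the residual method therefore reaches accuracy $\sigma\le1/2$ in
\begin{equation}
\label{eq:popcost}
C\,\frac{N^2\ln^2N}{\sigma^2}+C\,N^{d+1}\ln^4\frac N\sigma
\end{equation}
steps. If $\varphi\ge c$ and $\sigma\le c/\ln N$, Theorem~\ref{th:low}(a) shows that $cN^2/\sigma^2$ steps are necessary. Summing Eq.~(\ref{eq:lyap}) against $\mu$ gives $T\le CN^2+C\sum_i\mu(\Co_i)$. So $\varphi\ge c$ is automatic when a stable point is the only zero of $b$ and $T\gg N^2$.

\subsection{Two hitting estimates}

\begin{lemma}
\label{lem:hit}
There is a constant $\varrho_0>0$ such that the following hold for each $i$.

(a) Let $N^{-1/2}\le\varrho\le\varrho_0$, and let $x\ne y$ lie within $2\varrho N$ of $Nz_i$. From $x$, the chain reaches $y$ before $x$ or $B$ with probability at least $\exp[-C(N\varrho^2+\ln N)]$.

(b) Let $S$ contain at least half the sites of $\Co_i$. From any $x\in\Co_i$, the chain hits $S$ within $2N$ steps with probability at least $c$.
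\end{lemma}

\pf We compare the chain with a walk that has constant jump probabilities $\pi'_\nu=\pi_\nu(z_i)+O(\varrho)$. In a ball of radius $C\varrho N$ about $Nz_i$, the likelihood ratio of one step has mean square $1+O(\varrho^2)$. Let $E$ be an event concerning at most $2N$ steps, on which the path stays in this ball. The Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:cs}
\Pr(E)\ge{\Pr}'(E)^2\,e^{-CN\varrho^2}.
\end{equation}

(a) We may assume $N\varrho^2\ge\ln N$. There are integers $n_\nu=N\pi_\nu(z_i)+O(N\varrho)$ with $\sum n_\nu\nu=y-x$. Indeed, the counts $\lfloor N\pi_\nu(z_i)\rfloor$ give a bounded displacement, since $b(z_i)=0$, and by (i) we can correct it with $O(N\varrho)$ more jumps. Put $t=\sum n_\nu\le2N$ and $\pi'_\nu=n_\nu/t$. Among the polynomially many possible counts in $t$ steps, $(n_\nu)$ is the most likely. So the walk is at $y$ at time $t$ with probability at least $N^{-C}$. By Hoeffding's inequality, the probability that it strays more than $C'\sqrt{N\ln N}$ from the segment $[x,y]$ is less than half of this, for large $C'$. Equation~(\ref{eq:cs}) now bounds the probability that the chain hits $y$ within $2N$ steps. Decomposing at the last visit to $x$ before $y$ loses only a factor $2N$.

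(b) Take $\pi'=\pi(z_i)$. This walk is irreducible and has mean zero and bounded jumps. By the local central limit theorem\cite{LL}, its probabilities of being at a given $y\in\Co_i$, summed over one period of times starting at $N$, total at least $cN^{-d/2}$. Thus it hits $S$ by time $2N$ with probability at least some $c'>0$. For a large constant $A$, it leaves the ball of radius $A\sqrt N$ by that time with probability at most $c'/2$. Apply Eq.~(\ref{eq:cs}) with $\varrho=A/\sqrt N$. \eop

\subsection{Proof of Theorem~\ref{th:pop}}

Let $r\ge0$ be arbitrary, and write $\Phi=\Phi(u)$. We show that $\Phi\le CTN\ln N$, with $C$ independent of $r$. Taking for $r$ the indicator of a state then bounds $\kappa$, and Eq.~(\ref{eq:LK}) bounds $\Lambda$. The idea is that $u$ is nearly constant in each well, and that its distance from these plateau values passes through only $O(N)$ orders of magnitude.

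\emph{Crossings of a level.} Let $v\ge0$. Say that $e=(x,x')$ crosses $v$ if exactly one of $u(x)$ and $u(x')$ exceeds $v$. The quantity $\nabla_e(u-v)^+-1_{u(x)>v}\nabla_eu$ equals $|u(x')-v|$ on such edges and vanishes on the others. By Eq.~(\ref{eq:tel}) and $\Lg u=-r$,
\begin{equation}
\label{eq:level}
\sum_{e\text{ crossing }v}q_e|u(x')-v|\le T,\qquad\text{and hence}\qquad\sum_x\mu\,|\Lg(u-v)^+|\le2T .
\end{equation}

\emph{Plateaus.} Let $u_i$ be a median of $u$ over the sites of $\Co_i$. For $x\in\Co_i$, apply Lemma~\ref{lem:hit}(b) to the half of $\Co_i$ on which $u$ lies on the other side of $u_i$ from $u(x)$. It shows that the mean total variation of $u$ in $2N$ steps from $x$ is at least $c|u(x)-u_i|$. Since $\mu P^t\le\mu$,
\begin{equation}
\label{eq:core}
\sum_{x\in\Co_i}\mu(x)|u(x)-u_i|\le CN\Phi .
\end{equation}
Let $\rho(v)$ be the distance from $v$ to $\{0,u_1,\dots,u_m\}$, and put $f=\rho(u)$. Then $f(a)\le T$ and $|\nabla_ef|\le|\nabla_eu|$. On $[0,\infty)$, $\rho(v)$ is $v$ plus at most $2m$ terms of the form $\pm2(v-v')^+$. So Eq.~(\ref{eq:level}) gives $\sum_x\mu|\Lg f|\le CT$.

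\emph{Time spent off the plateaus.} Put $Y=\sum_x\mu f\delta_x^2$ and $\Phi_1=\sum_eq_e\delta_x|\nabla_eu|$. Equation~(\ref{eq:tel}), applied to $fV_N$, reads
\[
-\sum_x\mu f\,\Lg V_N=f(a)V_N(a)+\sum_x\mu V_N\,\Lg f+\sum_eq_e\nabla_ef\,\nabla_eV_N .
\]
The right side is at most $C(NT+\Phi_1)$. With Eqs.~(\ref{eq:lyap}) and (\ref{eq:core}) we obtain
\begin{equation}
\label{eq:Y}
Y\le C(NT+\Phi_1+\Phi).
\end{equation}

\emph{Shells.} Around each $Nz_i$ take the ball of radius $\sqrt N$ and the successive dyadic annuli, up to radius $\varrho_0N$. We call these sets shells, and write the outer radius of a shell $A$ as $\varrho_AN$. The remaining states form one more shell, with $\varrho_A=1$. On each shell $\delta_x$ is comparable to $\varrho_A$. There are $O(\ln N)$ shells, with $\sum_A\varrho_A^2\le C$ and $\sum_A\varrho_A^{-2}\le CN$.

Fix a shell $A$ and put $w=T/\mu(A)$. Let $x_*$ maximize $\mu$ on $A$, so that $\mu(x_*)\ge\mu(A)/n$. Let $y\neq x_*$ be in $A$ or one jump from it. The chain goes from $x_*$ to $y$ without returning with probability at least $\exp[-C(N\varrho_A^2+\ln N)]$. This is Lemma~\ref{lem:hit}(a) for the inner shells, and follows from (i) and (ii) for the last one. By Lemma~\ref{lem:exc}, all the values $u(y)$ lie in an interval $I_A\subset[0,\infty)$ of length at most $w\exp[C(N\varrho_A^2+\ln N)]$. Therefore
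\[
J_A:=\int_{I_A}\frac{dv}{\rho(v)+w}\le C(N\varrho_A^2+\ln N).
\]
We divide the first inequality of Eq.~(\ref{eq:level}) by $\rho(v)+w$ and integrate over $I_A$. Between $u(x)$ and $u(x')$ we have $\rho(v)\le f(x)+|\nabla_eu|$, so
\[
\sum_{e\text{ from }A}q_e\,\frac{(\nabla_eu)^2}{f(x)+w+|\nabla_eu|}\le2TJ_A .
\]
For $s\ge0$, $t>0$ and $0<\lambda\le1$ we have $s\le\lambda t+(2/\lambda)s^2/(t+s)$, as one sees by treating $s\le\lambda t$ and $s>\lambda t$ separately. Hence
\begin{equation}
\label{eq:shell}
\sum_{e\text{ from }A}q_e|\nabla_eu|\le\lambda\Big(T+\sum_{x\in A}\mu f\Big)+\frac{4TJ_A}\lambda .
\end{equation}

\emph{Summation.} First take $\lambda=\vartheta\varrho_A$ in Eq.~(\ref{eq:shell}), multiply by $\varrho_A$, and sum over shells. This gives $\Phi_1\le C\vartheta(T+Y)+CNT/\vartheta$. For a small constant $\vartheta$, Eq.~(\ref{eq:Y}) becomes $Y\le C(NT+\Phi)$. Next take $\lambda=\vartheta'\varrho_A^2$ and sum without the extra factor:
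\[
\Phi\le C\vartheta'(NT+\Phi)+\frac{CT}{\vartheta'}\sum_A\big(N+\varrho_A^{-2}\ln N\big).
\]
The last sum is $O(N\ln N)$. A small constant $\vartheta'$ gives $\Phi\le CTN\ln N$.

\emph{Lower bound.} Now let $r=1$. Let $u_*$ be a median of $u$ on $\Co_i$ with respect to $\mu$, and put $h=(u_*-u)^+$. A median minimizes the mean absolute deviation, so $\sum_{\Co_i}\mu h\le CN\Phi$ by Eq.~(\ref{eq:core}). Convexity gives $\Lg h\ge1_{u\le u_*}$.

Take a small ball about $z_i$ and a level $V_0>V(z_i)$ such that $V>V_0$ near its surface. Put $\Psi=(NV_0-V_N)^+$ inside the ball, and $\Psi=0$ outside. Then $|\nabla_e\Psi|\le C$, and $\Psi\ge cN$ on $\Co_i$. By Eq.~(\ref{eq:lyap}), $\Lg\Psi\ge-(C/N)1_{\Co_i}$. Equation~(\ref{eq:tel}), applied to $h\Psi$, gives
\[
cN\mu(\Co_i)\le\sum_x\mu\Psi\,\Lg h\le-\sum_x\mu h\,\Lg\Psi-\sum_eq_e\nabla_eh\,\nabla_e\Psi\le C\Phi .
\]
So $\Phi\ge c\varphi NT$, and Eq.~(\ref{eq:LK}) completes the proof. \eop

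\subsection{Smooth rates}

The term $N^{d+1}$ in Eq.~(\ref{eq:popcost}) pays for treating every site separately. When the rates are smooth, Theorem~\ref{th:pop} lets us sample far fewer sites.

\begin{corollary}
Assume (i)--(iii). Suppose that the $\pi_\nu$ have $s\ge1$ bounded derivatives on a cube containing $\Omega$, and that steps can be simulated from any site of that cube. Then accuracy $\sigma\le1/2$ is reached in $C(N\ln N/\sigma)^{2+d/s}\ln(N/\sigma)$ steps. For infinitely differentiable rates this is $(N/\sigma)^{2+o(1)}$ in every dimension.
\end{corollary}

\pf Put $\eta=c\sigma/(N\ln N)$, and tile the cube with boxes of side comparable to $h=c'\eta^{1/s}$. In each box choose a nearly regular product grid of $s^d$ sites, and draw $C\eta^{-2}\ln(N/\sigma)$ steps from each. Interpolate the jump frequencies by polynomials of degree $s-1$ in each coordinate. If $h<Cs/N$, sample every site instead. Interpolation on these grids has bounded norm, preserves the normalization, and has error $O(h^s)$. By Hoeffding's inequality, all the estimated probabilities have relative error at most $\eta$, except with probability $\sigma^2/2$. By Eq.~(\ref{eq:pert}) and Theorem~\ref{th:pop}, the estimated chain then gives $T$ with relative error at most $\sigma/2$. The number of sites sampled is $O(h^{-d})$. \eop

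\section{Maier--Stein model}

The drift of Maier and Stein\cite{MS} is
\[
f_1=x-x^3-\alpha xy^2,\qquad f_2=-\lambda y(1+x^2),
\]
with $\alpha\ge0$ and $\lambda>0$. We consider its lattice version on $\Omega=(-2,1/2)\times(-2,2)$. A step of $\pm1$ along axis $k$ has probability $(1\pm f_k/F)/4$, where $F$ exceeds the maximum of $|f_1|$ and $|f_2|$ on $\bar\Omega$. The domain contains the well $(-1,0)$ and the saddle $(0,0)$. Conditions (i) and (ii) are clear. For (iii), take
\[
V=\frac{x^4}4-\frac{x^2}2+\frac{(1+\alpha x^2)y^2}2,\qquad
f\cdot\nabla V=-f_1^2-\lambda(1+x^2)(1+\alpha x^2)y^2 .
\]
The right side is at most $-c|f|^2$, and both zeros of $f$ are nondegenerate. So the cost is $N^3+N^2/\sigma^2$ up to logarithms, or $(N/\sigma)^{2+o(1)}$ using smoothness. This holds for every $\alpha$ and $\lambda$, whether the exit path is unique, has split in two, or is at the bifurcation.

\section{Generalized SIS model}

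Now add births at rate $\lambda N$ and deaths at rate $\lambda$ per individual to the SIS model\cite{KD}. The fractions $s$ and $i$ of susceptible and infected obey
\[
\dot s=\lambda(1-s)+\zeta i-\beta si,\qquad \frac{di}{dt}=\beta si-(\lambda+\zeta)i .
\]
For $R_0=\beta/(\lambda+\zeta)>1$ the endemic state has $s+i=1$ and $i=i_*=1-1/R_0$. Let $\Omega$ be a triangle $s>s_0$, $i>i_0$, $s+i<s_1$ containing this state, with $s_0,i_0>0$. After uniformization, (i) holds. For (ii), increase $s$ until the long side is reached, move along that side by infections or recoveries, and then decrease $s$. For (iii), put $w=s+i-1$ and $V=i-i_*\ln i+(\beta/\lambda)w^2$. Along the flow,
\[
\dot V=-\beta\left[(i-i_*)^2-(i-i_*)w+2w^2\right],
\]
which is negative definite. So the same costs apply to the time to leave the triangle. Here the endemic state is the only zero of the drift. Hence $cN\le\Lambda\le CN\ln N$ once $T\gg N^2$ steps.

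\section{Discussion}

We have determined the simulation cost of a long transition time. It is $\Lambda^2/\sigma^2$ for the chain at hand, plus an overhead proportional to the number of states times the condition number. The residual method attains this with finite samples and needs no order parameter. For gradient-like population models, the exponent $2$ that Adams, Sander and Ziff observed in one dimension governs the leading term in every dimension. With smooth rates it governs the whole cost.

The results have limits. We count simulated steps, and not arithmetic. The method also needs one factorization of the sparse matrix $I-P_0$ and $L+1$ solves, in enough precision to resolve the small differences of $v_j$ within a well. The corollary likewise needs a solve on all $N^d$ states. The guarantee requires an upper bound on $\kappa$ in order to choose $R$; Eq.~(\ref{eq:k}) and Theorem~\ref{th:pop} supply such bounds. We have not optimized the constants or tested the method numerically.

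Theorem~\ref{th:pop} does not cover limit cycles, diffusions, or rates that vanish on the boundary. In particular, for complete extinction in the generalized SIS model with a capped population, Theorem~\ref{th:up} applies but we have only the general bound $\kappa\le2n$. Whether $\kappa$ remains of order $N$, up to logarithms, in these cases is open.

\end{document}
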